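\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Card{\operatorname{Card}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Ker{\operatorname{Ker}}
\def\Aut{\operatorname{Aut}}
\def\cores{\operatorname{cor}}
\def\AH{\operatorname{AH}}
\def\dig{\operatorname{dig}}

\begin{document}
\title{Abelian varieties and large wild finite monodromy\\ over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
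The $p$-part of the order of a finite monodromy group of a $g$-dimensional abelian variety is at most the Minkowski bound $p^{r(2g,p)}$, and this bound is reached over number fields that depend on $g$. We fix the number field and a place above $p$, and study how much of the exponent $r(2g,p)$ is lost. For monodromy groups that are $p$-groups we find the order of magnitude of the loss in every large dimension and for every $p$. It is read off from the digits of $\lfloor 2g/(p-1)\rfloor$ in base $p$, and it oscillates between $(\log g)^2$ and $(\log g)^3/\log\log g$. For arbitrary monodromy groups the loss has smaller order. We give a lower bound for it, which is attained up to a power of $\log\log g$ by a recent theorem on primitive roots, and up to a constant under the extended Riemann hypothesis.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $v$ be a finite place of $K$. By Grothendieck \cite{SGA}, there is a smallest extension of $K_v^{\mathrm{nr}}$ over which $A$ is semi-stable. Its Galois group $\Phi_{A,v}$ is the finite monodromy group of $A$ at $v$. Silverberg and Zarhin \cite{SZ} proved that its order divides the Minkowski bound
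$$M(2g)=\prod_p p^{r(2g,p)},\qquad r(2g,p)=\sum_{i\geq0}\Big\lfloor\frac{2g}{p^i(p-1)}\Big\rfloor .$$

The main theorem of Philip's paper \cite{Ph1} goes in the other direction. Given $g$ and a number field $K$ unramified at $2$, it provides a finite extension $L/K$ and principally polarised varieties of dimension $g$ over $L$ with monodromy groups of order $p^{r(2g,p)}$ for each odd $p$, and of order $2^{r(2g,2)+1-g}$. These are twists of CM varieties, and the second exponent is optimal in that class. Philip then related the groups $\Phi_{A,v}$ to the degree of semi-stability \cite{Ph2}, and showed by a deformation method that the Minkowski bound is optimal at $2$ as well \cite{Ph3}. The survey \cite{Ph4} describes the characterisation of finite monodromy groups that followed. Curves with maximal wild monodromy had been built earlier by Chr\'etien and Matignon \cite{CM}.

In these results the ground field is enlarged to suit the group. We ask what can be achieved over the field $K$ one starts from, for instance over $\Q$. Inertia groups over a given $p$-adic field are subject to constraints, studied by Liu \cite{Liu} and Roe \cite{Roe}. Konstantinou \cite{Ko} uses Weil restriction to obtain wildly ramified, absolutely irreducible Tate modules over a given $p$-adic field. In group theory, Ab\'ert and Vir\'ag \cite{AV} show that a bounded number of elements of a Sylow $p$-subgroup $W$ of $\mathfrak S_{p^k}$ can generate a subgroup of order $(\Card W)^{1-o(1)}$. This suggests that the loss is $o(g)$. We show that it is polylogarithmic in $g$ and that it tends to infinity, and we describe how it depends on $g$.

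\subsection{Statement of the results}

Fix a number field $K$, a prime $p$ and a place $v\mid p$ of $K$. There is no condition on ramification, and $p=2$ is allowed. Put
$$\delta_v(g)=r(2g,p)-\max_A\, v_p(\Card\Phi_{A,v}),$$
where $A$ runs over the abelian varieties of dimension $g$ over $K$. Define $\delta_v^{\mathrm w}(g)$ in the same way, using only those $A$ for which $\Phi_{A,v}$ is a $p$-group, as it is in the theorem of \cite{Ph1}. Thus $0\leq\delta_v(g)\leq\delta^{\mathrm w}_v(g)$.

Throughout, $n=\lfloor 2g/(p-1)\rfloor$. We cut the expansion of $n$ in base $p$ into slices of slowly growing length. Put $a_i=\lfloor i\log_p i\rfloor$ for $i\geq1$ and write
$$n=\sum_{i\geq1}n_i\,p^{a_i},\qquad 0\leq n_i<p^{a_{i+1}-a_i}.$$
For $1\leq s\leq2$ we set
$$\kappa_s(n)=\sum_{i\,:\,n_i\neq0}a_i^{\,s}.$$
The constants implied by $\ll$, $\gg$ and $\asymp$, and the meaning of ``large'', depend only on $K_v$.

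\begin{theo}\label{main1}
For all large $g$ we have
$$\delta^{\mathrm w}_v(g)\asymp\kappa_2(n).$$
More precisely, there are constants $c,C>0$ such that the following hold for large $g$.
\begin{itemize}
\item[(1)] There is a principally polarised abelian variety $A$ of dimension $g$ over $K$ with $\Card\Phi_{A,v}=p^\alpha$ and $\alpha\geq r(2g,p)-C\kappa_2(n)$.
\item[(2)] If $A$ is any abelian variety of dimension $g$ over $K$ with $\Card\Phi_{A,v}=p^\alpha$, then $\alpha\leq r(2g,p)-c\kappa_2(n)$.
\end{itemize}
\end{theo}

Allowing a tame part makes the wild part larger.

\begin{theo}\label{main2}
For all large $g$ we have $\delta_v(g)\gg\kappa_1(n)$. Conversely, there is a principally polarised abelian variety $A$ of dimension $g$ over $K$, potentially CM if $p$ is odd, for which $r(2g,p)-v_p(\Card\Phi_{A,v})$ is
\begin{itemize}
\item[(a)] $\ll\kappa_{3/2}(n)$;
\item[(b)] $\ll\kappa_1(n)(\log\log g)^9$, if one uses Theorem 1.1 of the preprint \cite{OAI};
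\item[(c)] $\ll\kappa_1(n)$, if the Riemann hypothesis holds for the Dedekind zeta functions of the fields $\Q(\mu_j,p^{1/j})$. In that case $\delta_v(g)\asymp\kappa_1(n)$.
\end{itemize}
\end{theo}

Theorem \ref{main1}, the lower bound in Theorem \ref{main2} and part (a) are unconditional and rest on published results only. The three parts of Theorem \ref{main2} have the same proof. They differ only in what is known about the order of $p$ modulo other primes, which is recalled in \S\ref{sec:exist}. A proof of the extended Riemann hypothesis has very recently been reported (see the account in \cite{FB}). We have not examined it and keep the hypothesis in (c). We do not determine the best constants.

\begin{cor}\label{cor}
For large $g$ we have
$$(\log g)^2\ll\delta^{\mathrm w}_v(g)\ll\frac{(\log g)^3}{\log\log g}.$$
The left side gives the true order when $n$ is a power of $p$, and the right side does so for a set of $g$ of density one. We also have $\delta_v(g)\gg\log g$ for all large $g$, and $\delta_v(g)\gg(\log g)^2/\log\log g$ for a set of density one. Both of these bounds are sharp under the hypothesis of (c). Finally, $\delta_v(g)=o(\delta_v^{\mathrm w}(g))$ unconditionally.
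\end{cor}

Since $r(2g,p)\sim 2gp/(p-1)^2$, one can therefore take $L=K$ in the theorem of \cite{Ph1} at a polylogarithmic cost in the exponent, and for $p=2$ this cost replaces the loss of $g-1$. The last assertion of the corollary shows that over a fixed field, in large dimension, a monodromy group with largest possible wild part is never a $p$-group.

Our varieties are products of Weil restrictions. In part 2 we realise a full iterated wreath product as wild monodromy over an extension $E$ of $K_v$ that has enough cohomology classes. To restrict to $K_v$ with little loss, the conjugates of these classes must be almost independent. Part 3 gives two families of fields $E$, indexed by prime numbers, for which this holds. In part 4 we assemble the varieties, writing each slice of $n$ in terms of a sum of primes. Part 5 bounds the monodromy from above and is independent of parts 2 to 4.

\subsection{Reminders on finite monodromy groups}\label{sec:recall}

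Let $\Gamma\supset I\supset P$ be the absolute Galois group of $K_v$, its inertia group and its wild inertia group. For a finite extension $E\subset\overline{K_v}$ of $K_v$ we write $G_E$ for its absolute Galois group and $P_E=P\cap G_E$. For $\ell\neq p$, the group $\Phi_{A,v}$ is the quotient of $I$ by the subgroup of elements that are unipotent on $V_\ell A$ \cite{SZ}. Put $m=4$ if $p$ is odd and $m=3$ if $p=2$. We use the following facts.

\begin{itemize}
\item[(i)] The image of $P$ in $\mathrm{GL}(V_\ell A)$ is finite and maps isomorphically onto the Sylow $p$-subgroup of $\Phi_{A,v}$. Its character has rational values \cite[IX, 4.3]{SGA}. The image of $P$ in $\Aut A[m]$ is a quotient of it.
\item[(ii)] If $I$ acts on $A[m]$ through a $p$-group, then $\Phi_{A,v}$ is a $p$-group. This follows from Raynaud's criterion \cite[IX, 4.7]{SGA}.
\item[(iii)] A Weil restriction $\Res_{F/E}J$ is geometrically the product of the conjugates of $J$. Its $m$-torsion is $\Ind_{G_F}^{G_E}J[m]$, and it is principally polarised if $J$ is.
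\end{itemize}

We use local class field theory, Tate duality and the local Euler characteristic formula as in \cite[Chapter VII]{NSW}. We write $w(k)=(p^k-1)/(p-1)$, and $\dig(n)$ for the sum of the digits of $n$ in base $p$. Legendre's formula gives
\begin{equation}\label{legendre}
r(2g,p)=n+v_p(n!)=\frac{pn-\dig(n)}{p-1}.
\end{equation}
The definition of $a_i$ gives
\begin{equation}\label{ai}
p^{a_{i+1}-a_i}\asymp i,\qquad a_{i+1}\ll a_i+1 .
\end{equation}
Finally, put $\nu=1$ if $p$ is odd and $\nu=2$ if $p=2$, and let $K'$ be the unramified extension of $K_v$ of degree $\nu$. For $p=2$ it contains a primitive cube root of unity $\omega$.

\section{Existence of varieties with wreath product monodromy}

In this part all fields are finite extensions of $K'$, and $\Lambda$ is one of the Galois modules $\Z/p\Z$ and $\mu_p$. The group $P$ acts trivially on $\Lambda$. A non-zero class in $H^1(E,\Lambda)$ is a torsor, which is the spectrum of a field of degree $p$ over $E$. This field is cyclic over $E$ if $\Lambda=\Z/p\Z$, and has the form $E(a^{1/p})$ if $\Lambda=\mu_p$.

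We recall how homomorphisms are induced. Let $G'$ be an open subgroup of a profinite group $G$, let $W$ be the image of $G$ in the symmetric group of $G/G'$, and let $\phi\colon G'\to Q$ be a homomorphism to a finite group. A choice of coset representatives gives a homomorphism
$$G\longrightarrow Q\wr W=Q^{G/G'}\rtimes W,$$
whose kernel is the intersection of the conjugates of $\Ker\phi$. We have $(Q\wr W)^{\mathrm{ab}}=Q^{\mathrm{ab}}\times W^{\mathrm{ab}}$, and the component $G\to Q^{\mathrm{ab}}$ is the corestriction of $G'\to Q^{\mathrm{ab}}$. When $F/E$ is totally wildly ramified we have $G_E=G_FP_E$, so corestriction from $F$ to $E$ commutes with restriction to wild inertia. We also recall that a homomorphism to a finite $p$-group is surjective as soon as it is surjective on the Frattini quotient.

\begin{lem}\label{cores}
Suppose that $F/E$ has exactly one subextension $F_1/E$ of degree $p$. Then $H^1(F,\Lambda)$ and $H^1(F_1,\Lambda)$ have the same image in $H^1(E,\Lambda)$ under corestriction, and this image has codimension at most $1$.
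\end{lem}
\begin{proof}
Let $\Lambda'\in\{\mu_p,\Z/p\Z\}$ be the Cartier dual of $\Lambda$. By Tate duality, the image of corestriction from $F$ is the annihilator of the kernel of $H^1(E,\Lambda')\to H^1(F,\Lambda')$. A non-zero class lies in this kernel if and only if its field of degree $p$ embeds in $F$, that is, is isomorphic to $F_1$. So the kernel is the same for $F$ and for $F_1$. Two independent classes remain independent over $E(\mu_p)$, so no extension of degree $p$ kills both.
\end{proof}

The next two lemmas provide the curves we start from.

\begin{lem}\label{oddcurve}
Let $p$ be odd, and let $c\in H^1(F,\Lambda)$ be non-zero on $P_F$. There is a curve $y^2=f(x)$ over $F$, with $\deg f=p$, whose Jacobian $J$ has the following properties. The kernel of $P_F$ on $J[2]$ is the kernel of $c_{|P_F}$. If $\Lambda=\mu_p$, then $f=x^p-a$. If $\Lambda=\Z/p\Z$, the inertia group of $F$ acts on $J[4]$ through a $p$-group.
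\end{lem}
\begin{proof}
The field $F(J[2])$ is the splitting field of $f$. If $\Lambda=\mu_p$, take for $a$ a representative of $c$.

If $\Lambda=\Z/p\Z$, let $F'/F$ be the ramified cyclic extension defined by $c$. Choose a uniformiser $\varpi$ of $F'$ and a generator $\sigma$ of $\Gal(F'/F)$, and put
$$\xi=\sigma\varpi-\varpi,\qquad f(x)=N_{F'/F}(\xi)\prod_{i=0}^{p-1}(x-\sigma^i\varpi).$$
The Galois group has prime order, so all differences of distinct roots have the valuation of $\xi$. The substitution $x=\varpi+\xi X$, $y=\xi^pY$ gives $Y^2=u\prod(X-X_i)$, where $u$ is a unit and the $X_i$ are integral with distinct reductions. Hence $J$ has good reduction over $F'$, and $J[4]$ is unramified over $F'$.
\end{proof}

\begin{lem}\label{evencurve}
Let $p=2$. Let $\alpha,\beta\in F^\times$ have Hilbert symbol $(\alpha,\beta)=1$, and suppose that $F(\sqrt{-\alpha},\sqrt{-\beta})$ has degree $4$ over $F$. There is an elliptic curve $J$ over $F$ such that $G_F$ acts on $J[3]$ with image the quaternion group $Q_8$, and the map $G_F\to Q_8^{\mathrm{ab}}$ is given by the Kummer classes of $-\alpha$ and $-\beta$.
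\end{lem}
\begin{proof}
After multiplying $\alpha$ and $\beta$ by non-zero squares we may assume $\alpha+\beta=1$. Put
$$u_0=\alpha\beta,\qquad u_1=-\omega^2\alpha^2\beta,\qquad u_2=-\omega\alpha\beta^2,\qquad z=\alpha^2\beta^2,$$
and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $u_i$. Then $e_3=z^2$. Also $u_0+\omega u_1+\omega^2u_2=0$, which gives $e_1^2=3e_2$. Consider
$$J\colon y^2=x^3-e_1x-2z .$$
Its discriminant is $64(e_1^3-27e_3)$, which equals $64(e_1-3u_i)^3$ for each $i$. It is non-zero because the $u_i$ are distinct modulo squares. The $3$-division polynomial, divided by $3$, is
$$x^4-2e_1x^2-8zx-e_1^2/3=(x^2-e_1)^2-4e_2-8zx .$$
As in Euler's solution of the quartic, its roots are the four sums $\sqrt{u_0}+\sqrt{u_1}+\sqrt{u_2}$ in which the product of the three square roots is $z$. They generate $F(\sqrt{-\alpha},\sqrt{-\beta})$.

Since $\omega\in F$, the image of $G_F$ lies in $\mathrm{SL}_2(\F_3)$. Modulo $\pm1$ it is the Galois group of the field just found, so it is $Q_8$.
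\end{proof}

\begin{prop}\label{tower}
Let $k\geq2$, and let $S\subset H^1(E,\Lambda)$ be a subspace of dimension at least $k+2$ that injects into $\Hom(P_E,\Lambda)$. There are a finite extension $F/E$, the Jacobian $J$ of a curve $y^2=f(x)$ over $F$, a group $W$ of order $p^{w(k+1)}$ and a surjection $\rho\colon P_E\to W$ such that:
\begin{itemize}
\item[(1)] $B=\Res_{F/E}J$ has dimension $(p-1)p^k/2$, and $\rho$ factors through the action of $P_E$ on $B[m]$;
\item[(2)] $W^{\mathrm{ab}}\simeq\Lambda^{k+1}$, and $P_E\to W^{\mathrm{ab}}$ is given by $k+1$ independent classes of $S$;
\item[(3)] if $\Lambda=\Z/p\Z$, then $F/E$ is a tower of cyclic extensions of degree $p$, and the inertia group of $F$ acts on $J[m]$ through a $p$-group;
\item[(4)] if $\Lambda=\mu_p$ and $p$ is odd, then $f=x^p-a$.
\end{itemize}
\end{prop}
\begin{proof}
Choose $c_0\neq0$ in $S$, and let $F_1/E$ be its field. By Lemma \ref{cores} we can choose $c_1,\dots,c_k\in S$ that are corestrictions from $F_1$, with $c_0,\dots,c_k$ independent.

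Let $W_0=1$ and $W_{j+1}=\Lambda\wr W_j$. The group $W_j$ is a Sylow $p$-subgroup of $\mathfrak S_{p^j}$. It has order $p^{w(j)}$ and abelianisation $\Lambda^j$, and it contains a cycle of length $p^j$. We construct fields $F_j$ of degree $p^j$ over $E$, for $1\leq j\leq k+1$, such that $P_E$ acts on $G_E/G_{F_j}$ with image $W_j$ and the map $P_E\to W_j^{\mathrm{ab}}$ is $(c_0,\dots,c_{j-1})$.

Suppose that $F_j$ is constructed, with $j\leq k$. It is totally wildly ramified over $E$. A cycle of length $p^j$ preserves only one partition into $p$ parts, so $F_1$ is the only subextension of degree $p$. By Lemma \ref{cores}, $c_j$ is the corestriction of a class $\tilde c_j\in H^1(F_j,\Lambda)$. Let $F_{j+1}/F_j$ be the field of $\tilde c_j$. The action of $P_E$ on $G_E/G_{F_{j+1}}$ is the homomorphism $P_E\to\Lambda\wr W_j$ induced from $\tilde c_j$. On the abelianisation it is $(c_0,\dots,c_j)$, so it is surjective.

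For odd $p$, take $F=F_k$ and $W=W_{k+1}$, and apply Lemma \ref{oddcurve} to $\tilde c_k$.

For $p=2$, take $F=F_{k-1}$, which has even degree over $E$. By Lemma \ref{cores} there are $\alpha,\beta\in F^\times/F^{\times2}$ with norms $c_{k-1}$ and $c_k$. The class $\alpha$ does not come from $E^\times$, since its norm is non-trivial. By duality it is therefore not orthogonal to the kernel of the norm. Multiplying $\beta$ by an element of that kernel, we may assume $(\alpha,\beta)=1$. The norms of $-\alpha$ and $-\beta$ are again $c_{k-1}$ and $c_k$, so Lemma \ref{evencurve} applies. It gives $J$ and a homomorphism $P_F\to Q_8$. Let
$$\rho\colon P_E\longrightarrow W=Q_8\wr W_{k-1}$$
be the induced homomorphism. On the abelianisation it is $(c_0,\dots,c_k)$, so it is surjective. The order of $W$ is $2^{3\cdot2^{k-1}+2^{k-1}-1}=2^{w(k+1)}$.

In both cases (1) follows from \S\ref{sec:recall}(iii) and the description of the kernel of an induced homomorphism.
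\end{proof}

\section{Almost independent conjugates for certain local fields}

For a $K_v$-embedding $x\colon E\to\overline{K_v}$ and a class $c\in H^1(E,\Lambda)$, we write $xc\in H^1(xE,\Lambda)$ for the conjugate class. The sum of all the $xc$ comes from $H^1(K_v,\Lambda)$, which has bounded dimension. So the conjugates of many classes cannot be independent. We ask instead that all relations be of this simple kind.

\begin{defin}\label{system}
A \emph{system} with coefficients $\Lambda$ is a finite family of triples $(E_t,S_t,\mathcal C_t)$, where $E_t/K'$ is finite, $S_t$ is a subspace of $H^1(E_t,\Lambda)$, and $\mathcal C_t$ is a partition of $X_t=\Hom_{K_v}(E_t,\overline{K_v})$ into \emph{cells} of cardinality at least $3$. We require a closed subgroup $R\subset P$, acting trivially on every $X_t$, with the following property. If classes $c_{t,x}\in S_t$, for $x\in X_t$, satisfy
$$\sum_t\sum_{x\in X_t}(xc_{t,x})_{|R}=0\quad\text{in }\Hom(R,\Lambda),$$
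then $x\mapsto c_{t,x}$ is constant on every cell.
\end{defin}

In a system each $S_t$ injects into $\Hom(P_{E_t},\Lambda)$. If $S_t$ contains a direct sum $S^1\oplus\dots\oplus S^h$, then replacing the triple of index $t$ by the $h$ triples $(E_t,S^j,\mathcal C_t)$ gives another system.

For the rest of this part, $\mathcal L$ is a finite set of primes $\ell>p$, and $\pi$ is a uniformiser of $K_v$. We write $o(\ell)$ for the order of $p$ modulo $\ell$.

\subsection{The fields $K'(\pi^{1/\ell})$}

The computation below is an explicit form of part of Iwasawa's description of the units of tame extensions \cite{Iw}.

\begin{prop}\label{tame}
There is a system $(E_\ell,S_\ell,\mathcal C_\ell)_{\ell\in\mathcal L}$ with coefficients $\mu_p$ such that
$$[E_\ell:K_v]=\nu\ell,\qquad \dim S_\ell=\lfloor o(\ell)/2\rfloor,\qquad\Card\mathcal C_\ell=\nu .$$
\end{prop}
\begin{proof}
Let $\varpi_\ell^\ell=\pi$ and $E_\ell=K'(\varpi_\ell)$. An embedding of $E_\ell$ is a pair $(\tau,\zeta)\in\Gal(K'/K_v)\times\mu_\ell$, with $\varpi_\ell\mapsto\zeta\varpi_\ell$. The cells are obtained by fixing $\tau$. We take $R=P$, so that $\Hom(R,\mu_p)=T^\times/T^{\times p}$, where $T$ is the maximal tame extension of $K_v$. We normalise the valuation by $v(\pi)=1$. Then $v(T^\times)=\Z_{(p)}$.

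Let $\mathcal I_\ell$ be the set of integers $i$ prime to $p\ell$ with $0<i<p\ell/(p-1)$. Let $\AH(X)=\exp(\sum_{j\geq0}X^{p^j}/p^j)\in1+X+X^2\Z_p[[X]]$ be the Artin--Hasse series, and let $[\alpha]$ be the Teichm\"uller lift of $\alpha\in\overline{\F}_p$. For $i\in\mathcal I_\ell$ put
$$\varepsilon_{\ell,i}(\alpha)=\AH([\alpha]\varpi_\ell^i)\in T^\times/T^{\times p}.$$
This is a homomorphism in $\alpha$. Indeed, write $[\alpha]+[\beta]-[\alpha+\beta]=\sum_{j\geq1}p^j[\gamma_j]$ in the Witt vectors of a finite field. Applying the powers of Frobenius and comparing logarithms gives
$$\AH([\alpha]X)\AH([\beta]X)=\AH([\alpha+\beta]X)\prod_{j\geq1}\AH([\gamma_j]X)^{p^j}.$$

We claim that the product map
\begin{equation}\label{inj}
\prod\varepsilon_{\ell,i}\colon\bigoplus_{\ell\in\mathcal L}\bigoplus_{i\in\mathcal I_\ell}\overline{\F}_p\longrightarrow T^\times/T^{\times p}
\end{equation}
is injective. The fractions $i/\ell$ are pairwise distinct. So a non-zero element of the source gives a principal unit $u$ for which $v(u-1)$ is one of them. In particular $v(u-1)$ is less than $p/(p-1)$ and does not lie in $p\Z_{(p)}$. If $u$ were a $p$-th power we would have $u=(1+z)^p$ with $v(z)>0$. Then $v(u-1)$ would either equal $p\,v(z)$ or be at least $p\,v(p)/(p-1)$, and both are impossible.

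Next, every coset $C$ of $\langle p\rangle$ in $\F_\ell^\times$ contains the residues of at least $o(\ell)$ elements of $\mathcal I_\ell$. Indeed, the interval $(\ell/(p-1),\,p\ell/(p-1)]$ contains one integer in each residue class modulo $\ell$. No two of these integers have ratio a power of $p$. Dividing those with residue in $C$ by their $p$-parts gives $o(\ell)$ distinct elements of $\mathcal I_\ell$ with residue in $C$.

We can therefore choose pairwise distinct $i(u,C),i'(u,C)\in\mathcal I_\ell$ with residues in $C$, for all cosets $C$ and $1\leq u\leq\lfloor o(\ell)/2\rfloor$. Let $\theta\neq0$ generate the residue field of $K'$ over that of $K_v$. Let $S_\ell$ be spanned by the Kummer classes of the elements
$$b_{\ell,u}=\prod_C\AH\big(\varpi_\ell^{i(u,C)}\big)\AH\big([\theta]\varpi_\ell^{i'(u,C)}\big)\in E_\ell^\times .$$

Consider a relation in $T^\times/T^{\times p}$ among the conjugates of all the $b_{\ell,u}$. Fix $\ell$, $u$ and a primitive $\ell$-th root of unity $\zeta$, which we identify with its reduction. Let $f_\tau\in\F_p[Z]$ be the polynomial of degree less than $\ell$ whose coefficient of $Z^j$ is the exponent of $(\tau,\zeta^j)b_{\ell,u}$. For each $C$, with $i=i(u,C)$ and $i'=i'(u,C)$, the injectivity of \eqref{inj} gives
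$$\sum_\tau f_\tau(\zeta^i)=0,\qquad\sum_\tau\tau(\theta)f_\tau(\zeta^{i'})=0 .$$
By Frobenius, the first equation also holds with $i'$ in place of $i$. There are at most two $\tau$, and the $\tau(\theta)$ are distinct, so every $f_\tau(\zeta^{i'})$ is zero. Thus $f_\tau$ vanishes at all primitive $\ell$-th roots of unity, and its $\ell$ coefficients are equal. This proves the condition of Definition \ref{system}. Applied to a relation involving a single embedding, it also shows that the $b_{\ell,u}$ are independent.
\end{proof}

\subsection{Cyclic extensions of degree $p^4$ of unramified fields}

For Theorem \ref{main1} tame ramification is not available. The substitute has many more cells, which accounts for the difference between the two theorems.

\begin{prop}\label{wild}
There is a system $(E_\ell,S_\ell,\mathcal C_\ell)_{\ell\in\mathcal L}$ with coefficients $\Z/p\Z$ in which $E_\ell$ is cyclic of degree $p^4$ over an unramified extension of $K_v$, and
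$$[E_\ell:K_v]=\nu p^4\ell,\qquad\dim S_\ell=\ell-2,\qquad\Card\mathcal C_\ell=\nu p^2\ell .$$
\end{prop}
\begin{proof}
Let $U_\ell/K'$ be unramified of degree $\ell$. Put $Y_\ell=\Gal(U_\ell/K_v)$ and $C_\ell=\Gal(U_\ell/K')$, and consider the idempotent
$$\epsilon_\ell=1-\ell^{-1}\sum_{c\in C_\ell}c\in\Z_p[Y_\ell].$$
We identify characters of finite order of $U_\ell^\times$ and of $G_{U_\ell}$. Restriction to $I$ then corresponds to restriction to the units.

\emph{The fields.} By the normal basis theorem, the first graded piece of the principal units of $U_\ell$ is a free $\F_p[Y_\ell]$-module. So there is a character $\eta_\ell\colon U_\ell^\times\to\F_p$ whose conjugates under $Y_\ell$ are independent on the units. The character $\epsilon_\ell\eta_\ell$ is trivial on $K'^\times$. As $\ell>p$, this group contains every root of unity of $p$-power order in $U_\ell$. Hence $\epsilon_\ell\eta_\ell$ lifts to a character $\chi'_\ell$ with values in $\Z/p^4\Z$. Put $\chi_\ell=\epsilon_\ell\chi'_\ell$.

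We claim that the image of
\begin{equation}\label{top}
I\longrightarrow\prod_\ell(\Z/p^4\Z)^{Y_\ell},\qquad\sigma\longmapsto\big((y\chi_\ell)(\sigma)\big)_{\ell,y},
\end{equation}
is the group of vectors with sum zero on every coset of every $C_\ell$. The image lies in this group, which is a direct summand, so it suffices to prove equality modulo $p$. Suppose that $\sum_\ell f_\ell\epsilon_\ell\eta_\ell$ vanishes on $I$, with $f_\ell\in\F_p[Y_\ell]$. Choose $\varphi\in\Gamma$ that generates $C_\ell$ and fixes the other fields $U_{\ell'}$. Applying $\varphi-1$ gives $(\varphi-1)f_\ell\epsilon_\ell=0$ in $\F_p[Y_\ell]$. Hence $f_\ell\epsilon_\ell=0$, which means that $f_\ell$ is constant on the cosets of $C_\ell$. The claim follows by duality.

Let $E_\ell/U_\ell$ be the extension defined by $\chi_\ell$. By the claim it is totally ramified and cyclic of degree $p^4$.

\emph{The classes.} The space $H^1(U_\ell,\F_p)$ has dimension at least $\ell+1$, and the unramified classes form a line. By Lemma \ref{cores} we can find $\ell-2$ classes in $H^1(E_\ell,\F_p)$ whose corestrictions to $U_\ell$, together with $\chi_\ell\bmod p$, are independent on $I$. Let $S_\ell$ be their span.

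\emph{The relations.} Let $R$ be the closure of $[I,I]$. It lies in $P$, is normal in $\Gamma$, and acts trivially on every $X_\ell$. For $y\in Y_\ell$, let $M_y$ be the space of functions from the fibre of $X_\ell$ above $y$ to the dual space $S_\ell^\vee$. Evaluation of the conjugate classes defines a $\Gamma$-equivariant homomorphism
$$\phi\colon R\longrightarrow\bigoplus_\ell\bigoplus_{y\in Y_\ell}M_y .$$
The fibre above $y$ is a torsor under $\Z/p^4\Z$, on which $I$ acts through $y\chi_\ell$. Let $1+z$ be the operator on $M_y$ given by translation by $1$.

For $y=1$, induce the homomorphism $G_{E_\ell}\to S_\ell^\vee$ to obtain $G_{U_\ell}\to M_y\rtimes\Z/p^4\Z$. The Frattini quotient of the target is $S_\ell^\vee\times\F_p$, and $I$ maps onto it by the choice of $S_\ell$. So $I$ maps onto the whole group, and $R$ maps onto its commutator subgroup $zM_y$. By conjugation, $\phi(R)$ projects onto $zM_y$ for every $y$.

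Given $y$, choose two further elements $y',y''$ in its coset modulo $C_\ell$. There is $\sigma'\in I$ whose image under \eqref{top} is $1$ at $y$, $-1$ at $y'$ and $0$ elsewhere. Define $\sigma''$ in the same way from $y''$. The operator $(\sigma'-1)(\sigma''-1)$ preserves $\phi(R)$. It acts as $z^2$ on $M_y$ and as zero on all other summands. Therefore
$$\phi(R)\supset\bigoplus z^3M_y\supset\bigoplus z^{p^2}M_y .$$
Take as cells the orbits of $p^2\Z/p^4\Z$ in the fibres. Each has $p^2\geq4$ elements. Since $z^{p^2}=(1+z)^{p^2}-1$, the last space consists of all functions with sum zero on every cell. A relation is a family $(c_{\ell,x})$ orthogonal to $\phi(R)$, so it is constant on every cell.
\end{proof}

\section{Weil restrictions}

\subsection{The descent result}

We now pass from a system to a variety over $K$. The commutator argument is a standard one for subdirect products; see for instance \cite{BHMS}. Approximation is used to globalise finite monodromy in \cite{Ph2}. Here the parameter spaces are open in affine spaces, so no extension of $K$ is needed.

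\begin{theo}\label{descent}
Let $(E_t,S_t,\mathcal C_t)$ be a system, and put $N_t=[E_t:K_v]$. Let $k_t\geq2$ be integers such that $\dim S_t\geq k_t+2$ and $n'=\sum_tN_tp^{k_t}\leq n$. Then there is a principally polarised abelian variety $A$ of dimension $g$ over $K$ with
$$r(2g,p)-v_p(\Card\Phi_{A,v})\leq2(n-n')+\sum_t\big(N_t+(k_t+1)\Card\mathcal C_t\big).$$
If $\Lambda=\mu_p$ and $p$ is odd, $A$ is potentially CM. If $\Lambda=\Z/p\Z$ and the fields $E_t$ are those of Proposition \ref{wild}, then $\Phi_{A,v}$ is a $p$-group.
\end{theo}
\begin{proof}
Proposition \ref{tower} gives $F_t$, $J_t$ and $\rho_t\colon P_{E_t}\to W^t$ for each $t$. The variety $A_0=\prod_t\Res_{F_t/K_v}J_t$ has dimension $(p-1)n'/2\leq g$.

Let $X$ be the disjoint union of the $X_t$. For $x\in X_t$ choose $\gamma\in\Gamma$ extending $x$. Put $W^x=W^t$ and $\rho_x(\sigma)=\rho_t(\gamma^{-1}\sigma\gamma)$ for $\sigma\in R$. Let $H$ be the image of $R$ in $\prod_{x\in X}W^x$. It is a quotient of the image of $R$ in $\Aut A_0[m]$.

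Let $Y\subset X$ be obtained by removing one element from each cell. By Definition \ref{system} there is no non-zero relation supported on $Y$. So the characters of $R$ that define the map to $\prod_{x\in Y}(W^x)^{\mathrm{ab}}$ are independent, and $H$ projects onto $\prod_{x\in Y}W^x$.

Fix $x\in X$ and $a',a''\in W^x$. As cells have at least three elements, there are two sets $Y',Y''$ of this kind that contain $x$ and have union $X$. Choose $h'\in H$ equal to $a'$ at $x$ and trivial on the rest of $Y'$. Choose $h''$ likewise for $a''$ and $Y''$. Then $[h',h'']$ is $[a',a'']$ at $x$ and is trivial elsewhere. Thus $H$ contains the commutator subgroup of $\prod W^x$. Its index can be computed in the abelianisation, where it is at most $\prod_{x\notin Y}\Card(W^x)^{\mathrm{ab}}$. We obtain
\begin{align*}
\log_p\Card H&\geq\sum_t\big(N_t\,w(k_t+1)-(k_t+1)\Card\mathcal C_t\big)\\
&\geq\frac{pn'}{p-1}-\sum_t\big(N_t+(k_t+1)\Card\mathcal C_t\big).
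\end{align*}

By Krasner's lemma there are number fields $L_t/K$ with $L_t\otimes_KK_v\simeq F_t$. Approximate the coefficients of the curve defining $J_t$ by elements of $L_t$, keeping the shape $y^2=x^p-a$ in case (4) of Proposition \ref{tower}. Let $J'_t$ be the resulting Jacobian over $L_t$. The $m$-torsion is finite \'etale over the space of smooth equations. So $F_t(J'_t[m])=F_t(J_t[m])$ if the approximation is close enough \cite[3.5.74]{Po}. Put
$$A=\prod_t\Res_{L_t/K}J'_t\ \times\ \mathcal E^{\,g-\dim A_0},$$
where $\mathcal E$ is the curve $y^2=x^3-x$ if $p$ is odd, and $y^2+y=x^3$ if $p=2$. This curve is potentially CM and has good reduction at $v$.

The variety $A$ is principally polarised of dimension $g$, and $I$ has the same kernel on $A[m]$ as on $A_0[m]$. The inequality of the theorem follows from \S\ref{sec:recall}(i) and \eqref{legendre}.

The Jacobian of $y^2=x^p-a$ has complex multiplication by $\Q(\mu_p)$ over $\overline K$, which gives the assertion on CM. In the last case, each $F_t$ is a tower of cyclic $p$-extensions of an unramified field, and its inertia group acts on $J_t[m]$ through a $p$-group. So $I$ acts on $A[m]$ through a $p$-group, and \S\ref{sec:recall}(ii) applies.
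\end{proof}

\subsection{The existence results}\label{sec:exist}

It remains to write most of $n$ in the form $\sum N_tp^{k_t}$. We need an additive lemma, proved by Schnirelmann's method.

\begin{lem}\label{additive}
Let $c>0$ and $b\geq0$. There is $C_0\geq1$ with the following property for large $x$. If $\mathcal A$ is a set of at least $cx/(\log x)^{1+b}$ primes not exceeding $x$, then every integer at least $C_0x(\log x)^{4b}$ is a sum of elements of $\mathcal A$, repetitions being allowed.
\end{lem}
\begin{proof}
The number of quadruples of primes not exceeding $x$ with $\ell_1+\ell_2=\ell_3+\ell_4$ is $O(x^3/(\log x)^4)$; see \cite[Chapter 7]{Na}. By the Cauchy--Schwarz inequality, $\Card(\mathcal A+\mathcal A)\gg x/(\log x)^{4b}$. The set $\mathcal B=\mathcal A\cup(\mathcal A+\mathcal A)$ lies in $[1,2x]$ and has greatest common divisor $1$. For such a set, Erd\H os and Graham \cite{EG} proved that every integer greater than $2(\max\mathcal B)^2/\Card\mathcal B$ is a sum of elements of $\mathcal B$.
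\end{proof}

Proposition \ref{tame} is useful when $o(\ell)$ is large. Consider the statement
\begin{itemize}
\item[$\mathrm H(s,b)$:] there is $c>0$ such that, for all large $x$, at least $cx/(\log x)^{1+b}$ primes $\ell\in[cx,x]$ satisfy $o(\ell)\geq cx^{1/s}$.
\end{itemize}
Three cases of it correspond to the three parts of Theorem \ref{main2}.
\begin{itemize}
\item[(a)] Fouvry \cite{Fo} proved that there are $\gg x/\log x$ primes $\ell\leq x$ for which $\ell-1$ has a prime factor greater than $x^{2/3}$. For such $\ell\neq p$, either $o(\ell)>x^{2/3}$ or $o(\ell)<x^{1/3}$. In the second case $\ell$ divides $\prod_{j<x^{1/3}}(p^j-1)$, which leaves $O(x^{2/3})$ possibilities. By Chebyshev's bound we may also discard the primes below $cx$ when $c$ is small. So $\mathrm H(3/2,0)$ holds.
\item[(b)] Theorem 1.1 of \cite{OAI} states that an integer which is neither $-1$ nor a square is a primitive root modulo $\gg x/(\log x)^2$ primes in $(x,2x)$, for all large $x$. This gives $\mathrm H(1,1)$.
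\item[(c)] Under the hypothesis of Theorem \ref{main2}(c), Hooley \cite{Ho} proved that $p$ is a primitive root modulo a set of primes of positive density. This gives $\mathrm H(1,0)$.
\end{itemize}

The existence assertions of Theorems \ref{main1} and \ref{main2} are therefore contained in the next statement.

\begin{theo}\label{exist}
Let $g$ be large.
\begin{itemize}
\item[(1)] There is a principally polarised $A$ of dimension $g$ over $K$ such that $\Phi_{A,v}$ is a $p$-group and $r(2g,p)-v_p(\Card\Phi_{A,v})\ll\kappa_2(n)$.
\item[(2)] Let $(s,b)$ be one of $(3/2,0)$, $(1,1)$, $(1,0)$, and assume $\mathrm H(s,b)$. There is a principally polarised $A$ of dimension $g$ over $K$, potentially CM if $p$ is odd, such that $r(2g,p)-v_p(\Card\Phi_{A,v})\ll\kappa_s(n)(\log\log g)^{9b}$.
\end{itemize}
The constants depend only on $p$.
\end{theo}
\begin{proof}
In case (1) we use Proposition \ref{wild}. We put $(s,b)=(1,0)$ and let $\mathcal P(x)$ be the set of all primes in $[x/2,x]$. In case (2) we use Proposition \ref{tame} and let $\mathcal P(x)$ be the set of primes given by $\mathrm H(s,b)$. In both cases $[E_\ell:K_v]=p^f\ell$ for a fixed $f$, and there is $c>0$ such that for large $x$
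$$\mathcal P(x)\subset[cx,x],\qquad\Card\mathcal P(x)\geq\frac{cx}{(\log x)^{1+b}},\qquad\dim S_\ell\geq cx^{1/s}\ \text{ for }\ell\in\mathcal P(x).$$

Let $C_0$ be given by Lemma \ref{additive} for $c/2$ and $b$. For a constant $C_1\geq1$ put
$$x_i=C_1a_i^s(\log i)^{5b},\qquad y_i=C_0x_i(\log x_i)^{4b},\qquad h_i=\frac{pC_0}{c}(\log x_i)^{4b}.$$
We have $a_i\asymp i\log i$, and $\log i\leq\log x_i\leq2\log i$ once $i$ is large in terms of $C_1$. So we can choose first $C_1$, and then $i_0$, such that for $i\geq i_0$
\begin{equation}\label{room}
ih_i\leq\frac{cx_i}{2(\log x_i)^{1+b}},\qquad h_i(a_i+2)\leq cx_i^{1/s},\qquad p^{a_{i+1}-a_i}\leq y_i\leq p^{a_i-f-3}.
\end{equation}
For the second inequality we use that $b=0$ or $s=1$. We also take $i_0$ so large that $cx_i>p$ and that all the preceding statements apply to $x=x_i$.

We treat the indices $i\geq i_0$ with $n_i\neq0$ in increasing order. Let $u_i$ be the least integer with $n_ip^{u_i}\geq y_i$. By the third condition in \eqref{room},
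$$u_i\geq1,\qquad n_ip^{u_i}\leq py_i,\qquad k_i:=a_i-u_i-f\geq2 .$$
Suppose that each earlier index $j$ has used at most $h_j\leq h_i$ primes. By the first condition, at least half of $\mathcal P(x_i)$ is still unused. Lemma \ref{additive} then expresses $n_ip^{u_i}$ as a sum of unused primes $\ell_{i,1},\ell_{i,2},\ldots$ of $\mathcal P(x_i)$. The number of terms is at most $py_i/(cx_i)=h_i$, and
$$n_ip^{a_i}=\sum_j[E_{\ell_{i,j}}:K_v]\,p^{k_i}.$$

Take the system indexed by the set $\mathcal L$ of all primes used. Each $\ell\in\mathcal L$ belongs to a single index $i$ and occurs there at most $h_i$ times. By the second condition in \eqref{room}, $S_\ell$ contains a direct sum of subspaces of dimension $k_i+2$, one for each occurrence. This gives a system indexed by the pairs $(i,j)$. We apply Theorem \ref{descent} to it. Here $n-n'<p^{a_{i_0}}$ is bounded.

In case (1) we have $\Card\mathcal C_\ell\ll\ell$. The index $i$ contributes $\ll y_ia_i\ll a_i^2$ to the bound of Theorem \ref{descent}. In case (2) we have $\Card\mathcal C_\ell\leq2$, and the contribution is $\ll y_i+h_ia_i\ll a_i^s(\log i)^{9b}$. Since $\log i\ll\log\log g$ whenever $n_i\neq0$, summing over $i$ gives the result.
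\end{proof}

\section{An upper bound over a fixed field}

We now bound the wild monodromy of an arbitrary abelian variety. We begin with permutation representations of $\Gamma$, and then reduce to that case. Put $D=[K_v:\Q_p]$.

\begin{prop}\label{perm}
Let $E/K_v$ be tame of degree $e$, and let $F/E$ be totally ramified of degree $p^d$. Let $P^X$ be the image of $P$ in the symmetric group of $X=\Gamma/G_F$, and put
$$\Delta=e\,w(d)-\log_p\Card P^X .$$
Then $\Delta\geq0$ and $d\ll e+\Delta$. If $I$ and $P$ have the same image in the symmetric group of $X$, then $d^2\ll1+\Delta$.
\end{prop}
\begin{proof}
Choose a maximal chain of fields $E=F_0\subset F_1\subset\dots\subset F$, with $[F_{j+1}:F_j]=p^{b_j}$. Let $X_j=\Gamma/G_{F_j}$, and let $R_j$ be the kernel of $P$ on $X_j$. Then $R_0=P$, and $\Delta=\sum\Delta_j$ with
$$\Delta_j=w(b_j)\Card X_j-\log_p[R_j:R_{j+1}].$$

The group $G_{F_j}$ acts primitively on $G_{F_j}/G_{F_{j+1}}$. The image of $P_{F_j}$ is a non-trivial normal $p$-subgroup. Its centre is normal, hence transitive, hence equal to its own centraliser. So this image is regular, of order $p^{b_j}$. It follows that
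$$\Delta_j\geq(w(b_j)-b_j)\Card X_j\geq0 .$$
If $b_j\geq2$, then $w(b_j)-b_j\geq p^{b_j-1}/2$, so $\Card X_{j+1}\leq2p\Delta$. Applying this to the last such $j$ shows that the $b_j\geq2$ have sum at most $\log_p(1+2p\Delta)$.

If $b_j=1$, then $G_{F_j}$ acts on $G_{F_j}/G_{F_{j+1}}\simeq\F_p$ by affine maps. The linear part is a tame character of $G_{F_j}$. As $F_j/E$ is totally wildly ramified, it extends to a character $\psi_j\colon G_E\to\F_p^\times$. There are $(p-1)^2$ such characters. Let $\psi$ be one that occurs most often, let $\mathcal J$ be the set of $j$ with $b_j=1$ and $\psi_j=\psi$, and put $h=\Card\mathcal J$. Then
\begin{equation}\label{dh}
d\leq(p-1)^2h+\log_p(1+2p\Delta).
\end{equation}

For $j\in\mathcal J$ put $M_j=\Ind_{G_{F_j}}^\Gamma\F_p(\psi)$. By Shapiro's lemma the affine action gives a class $z_j\in H^1(\Gamma,M_j)$. The group $R_j$ acts trivially on $M_j$. The restriction of $z_j$ to $R_j$ is the homomorphism that records the translations on the fibres of $X_{j+1}\to X_j$. Its kernel is $R_{j+1}$, and its image has codimension $\Delta_j$.

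Let $\F$ be a finite extension of $\F_p$. Suppose that an $\F[\Gamma]$-module $Q$ of dimension $q$ is a quotient of $M_j\otimes\F$ for all $j$ in a subset $\mathcal J'$ of $\mathcal J$. If $j\in\mathcal J'$ and $\Delta_j<q$, the image of $z_j$ in $H^1(\Gamma,Q)$ is non-zero on $R_j$ and zero on $R_{j+1}$. The groups $R_j$ decrease, so these classes are linearly independent. By the Euler characteristic formula and duality, $\dim H^1(\Gamma,Q)\leq(D+2)q$. Hence at most $(D+2)q$ indices in $\mathcal J'$ have $\Delta_j<q$. At most $\Delta/q$ indices have $\Delta_j\geq q$. Thus
\begin{equation}\label{key}
\Card\mathcal J'\leq(D+2)q+\Delta/q .
\end{equation}

The module $\Ind_{G_E}^\Gamma\F_p(\psi)$ has dimension $e$ and is a quotient of every $M_j$. So $h\leq(D+2)e+\Delta$, and \eqref{dh} gives $d\ll e+\Delta$.

Suppose now that $I$ and $P$ have the same image. The image of $\Gamma$ in the symmetric group of $X$ then has a normal $p$-subgroup with cyclic quotient, and $\Gamma$ acts on each $M_j$ through this image. So all composition factors of $M_j\otimes\F$ have dimension $1$ when $\F$ is large enough. Let $1\leq q\leq h$, and let $i$ be the $q$-th element of $\mathcal J$. Since $\dim M_i\geq p^{q-1}\geq q$, the module $M_i\otimes\F$ has a quotient of dimension exactly $q$. This is a quotient of $M_j\otimes\F$ for all $j\geq i$ in $\mathcal J$. By \eqref{key},
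$$h\leq(D+3)q+\Delta/q,$$
and this also holds trivially for $q>h$. Take $q=1+\lfloor\sqrt\Delta\rfloor$ and use \eqref{dh}.
\end{proof}

We call a character of a finite $p$-group \emph{$\Q$-simple} if it is the sum of the distinct Galois conjugates of an irreducible character. Every character with rational values is a sum of $\Q$-simple characters. A non-trivial $\Q$-simple character has degree $(p-1)p^k$ for some $k\geq0$, because the field of values of a non-trivial irreducible character lies between $\Q(\mu_p)$ and $\Q(\mu_{p^\infty})$.

\begin{lem}\label{hall}
Let $B$ be a $p$-group with a faithful rational-valued character of degree $(p-1)p^k$. Then $\log_p\Card B\leq w(k+1)$. If every characteristic abelian subgroup of $B$ is cyclic, then also $\log_p\Card B\leq3k+3$.
\end{lem}
\begin{proof}
The first bound is Schur's extension of Minkowski's theorem to groups with rational traces; see \cite[\S2]{Se}.

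Under the further hypothesis, P.~Hall's theorem \cite[Theorem 5.4.9]{Go} says that $B$ is a central product of two groups. The first is trivial or extraspecial. The second is cyclic, dihedral, semidihedral or generalised quaternion. An extraspecial group of order $p^{2a+1}$ has no faithful character of degree less than $p^a$, so $a\leq k$. An element of order $p^b$, with $b\geq1$, has all primitive $p^b$-th roots of unity as eigenvalues, so $b\leq k+1$. The two factors therefore have orders at most $p^{2k+1}$ and $p^{k+2}$.
\end{proof}

Let $A$ be an abelian variety of dimension $g$ over $K$. Let $H$ be the image of $P$ in $\mathrm{GL}(V_\ell A)$, for some $\ell\neq p$. The group $\Gamma$ acts on $H$ by conjugation, and we write $\Gamma_0$ for the kernel of this action. If $\Phi_{A,v}$ is a $p$-group, then $H\simeq\Phi_{A,v}$ equivariantly, so $I$ acts on $H$ by inner automorphisms. In that case $I$ and $P$ have the same image in $\Gamma/\Gamma_0$.

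The next proof is an equivariant form of Roquette's reduction for rational characters of $p$-groups \cite{Roq}.

\begin{prop}\label{orbit}
Let $\theta$ be a non-trivial $\Q$-simple character of $H$, of degree $(p-1)p^k$, with $e$ conjugates under $\Gamma$. Let $H_\theta$ be the quotient of $H$ by the intersection of their kernels, and put
$$\lambda=\frac{ep^{k+1}}{p-1}-\log_p\Card H_\theta .$$
Then $\lambda\gg e+k$. If $\Phi_{A,v}$ is a $p$-group, then $\lambda\gg e+k^2$.
\end{prop}
\begin{proof}
The stabiliser of $\theta$ contains $P$ and $\Gamma_0$. It is therefore $G_E$ for a tame extension $E/K_v$ of degree $e$. Consider the pairs $(F,\theta')$ with the following properties:
\begin{itemize}
\item $F/E$ is totally wildly ramified and $G_F\supset\Gamma_0$;
\item $\theta'$ is a $G_F$-invariant $\Q$-simple character of the image of $P_F$ in $H$, and it induces $\theta$.
\end{itemize}
The pair $(E,\theta)$ is one of them. Choose one with $[F:E]=p^d$ maximal. The character $\theta'$ is non-trivial, of degree $(p-1)p^{k'}$ with $k'=k-d$. Put $B=P_F/\Ker\theta'$.

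Suppose that $B$ has a non-cyclic characteristic abelian subgroup $N$. Decompose the representation of $\theta'$ as $\bigoplus V_Z$, where $V_Z$ is the sum of the eigenspaces of the characters of $N$ with kernel $Z$. At least two subgroups $Z$ occur, since the representation is faithful and each $N/Z$ is cyclic. The group $G_F$ permutes those that occur, and $\Gamma_0$ fixes them.

The projector $\epsilon_Z$ onto $V_Z$ lies in $\Q[N]$. So the character $\theta_Z(b)=\theta'(b\epsilon_Z)$ of the stabiliser of $Z$ in $B$ has rational values, and it is invariant under the stabiliser of $Z$ in $G_F$. Now $\theta'$ is the sum of the characters induced from the $\theta_Z$, one for each $B$-orbit. As $\theta'$ is $\Q$-simple, there is a single orbit and $\theta_Z$ is $\Q$-simple. In particular $P_F$ is transitive on the subgroups $Z$. The stabiliser of $Z$ in $G_F$ and the character $\theta_Z$ then give a pair with larger $d$, a contradiction.

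Both bounds of Lemma \ref{hall} therefore apply to $B$. Let $X=\Gamma/G_F$. The kernel of $P\to H_\theta$ is the intersection of the $\Gamma$-conjugates of $\Ker\theta'\subset P_F$, and these conjugates are indexed by $X$. Hence
$$\Card H_\theta\leq(\Card B)^{ep^d}\,\Card P^X .$$
With $\Delta$ as in Proposition \ref{perm}, this reads
$$\lambda\geq\frac e{p-1}+ep^d\big(w(k'+1)-\log_p\Card B\big)+\Delta .$$
The three terms on the right are non-negative. So $1\leq e\ll\lambda$ and $\Delta\leq\lambda$. Also $p^{k'}\leq w(k'+1)\leq\lambda+3k'+3$, which gives $k'^2\ll\lambda$.

Proposition \ref{perm} gives $d\ll\lambda$. If $\Phi_{A,v}$ is a $p$-group, its second assertion applies because $G_F\supset\Gamma_0$, and it gives $d^2\ll\lambda$. As $k=k'+d$, the proof is complete.
\end{proof}

To add up these bounds we need one last lemma, which explains the role of $\kappa_s$.

\begin{lem}\label{kappa}
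Let $1\leq s\leq2$.
\begin{itemize}
\item[(1)] If $n=\sum_te_tp^{k_t}$ with integers $e_t\geq1$ and $k_t\geq0$, then $\kappa_s(n)\ll\sum_t(e_t+k_t^s)$.
\item[(2)] For large $n$ we have $(\log n)^s\ll\kappa_s(n)\ll(\log n)^{s+1}/\log\log n$. The left side gives the true order when $n$ is a power of $p$, and the right side does so for a set of $n$ of density one.
\item[(3)] As $n\to\infty$ we have $\dig(n)=o(\kappa_1(n))$ and $\kappa_{3/2}(n)=o(\kappa_2(n))$.
\end{itemize}
\end{lem}
\begin{proof}
(1) If $n_i\neq0$, the least non-negative residue of $n$ modulo $p^{a_{i+1}}$ is at least $p^{a_i}$. So the terms $e_tp^{k_t}$ with $k_t<a_{i+1}$ have sum at least $p^{a_i}$. It follows that
$$\kappa_s(n)\leq\sum_t\ \sum_{i\,:\,a_{i+1}>k_t}a_i^s\min(1,e_tp^{k_t-a_i}).$$
Fix $t$, and let $j$ be the index with $a_j\leq k_t<a_{j+1}$. By \eqref{ai}, the terms with $j\leq i\leq j+4$ contribute $\ll(k_t+1)^s$. For $i\geq j+5$ we have $p^{k_t-a_i}\leq p^{a_{i-4}-a_i}\ll i^{-4}$. Since $\sum a_i^2i^{-4}$ converges, these terms contribute $\ll e_t$.

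(2) The largest $i$ with $n_i\neq0$ satisfies $a_i\asymp\log n$ and $i\asymp\log n/\log\log n$. This gives both bounds, and the case of a power of $p$.

Now let $n$ be uniformly distributed in $[0,p^N)$, and let $j$ be the largest index with $a_{j+1}\leq N$. For $j/2\leq i\leq j$, the probability that $n_i=0$ is $O(1/j)$. So the mean number of zero slices in this range is bounded. Outside a proportion $O(1/j)$ of the integers $n$, at least $j/4$ of these slices are non-zero. For such $n$ we have $\kappa_s(n)\gg jN^s\gg N^{s+1}/\log N$.

(3) By \eqref{ai}, $\dig(n)\ll\sum_{n_i\neq0}\log(2i)$. Both assertions follow, since $\log(2i)=o(a_i)$ and $a_i^{3/2}=o(a_i^2)$, while $\kappa_s(n)\to\infty$.
\end{proof}

\begin{theo}\label{upper}
For large $g$ we have $\delta_v(g)\gg\kappa_1(n)$ and $\delta_v^{\mathrm w}(g)\gg\kappa_2(n)$.
\end{theo}
\begin{proof}
Let $A$ and $H$ be as above. Put $s=1$ for the first assertion. For the second, assume that $\Phi_{A,v}$ is a $p$-group and put $s=2$.

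The character of $H$ on $V_\ell A$ is faithful, rational-valued and $\Gamma$-invariant. Choose representatives $\theta_t$, for $t\geq1$, of the $\Gamma$-orbits of its non-trivial $\Q$-simple constituents. Let $e_t,k_t,\lambda_t$ be their invariants from Proposition \ref{orbit}. Comparing degrees gives $\sum e_t(p-1)p^{k_t}\leq2g$, so
$$e_0:=n-\sum_{t\geq1}e_tp^{k_t}\geq0 .$$
The group $H$ embeds in $\prod H_{\theta_t}$. Therefore
$$\log_p\Card H\leq\frac{p(n-e_0)}{p-1}-\sum_{t\geq1}\lambda_t .$$
We now use \eqref{legendre}, Proposition \ref{orbit} and Lemma \ref{kappa}(1), the last with the extra term $e_0p^0$ if $e_0>0$. They give
$$r(2g,p)-v_p(\Card\Phi_{A,v})+\frac{\dig(n)}{p-1}\ \geq\ e_0+\sum_{t\geq1}\lambda_t\ \gg\ e_0+\sum_{t\geq1}(e_t+k_t^s)\ \gg\ \kappa_s(n).$$
The constants do not depend on $A$. By Lemma \ref{kappa}(3), the term in $\dig(n)$ is negligible for large $g$.
\end{proof}

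Theorems \ref{exist} and \ref{upper} together prove Theorems \ref{main1} and \ref{main2}. Corollary \ref{cor} follows from these and from parts (2) and (3) of Lemma \ref{kappa}, because the inverse image of a set of density zero under $g\mapsto n$ has density zero.

\end{document}
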